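\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,cite}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the weak Harnack inequality for unbounded super-solutions of degenerate double-phase parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weak Harnack inequality of Savchenko, Skrypnik and Yevgenieva for non-negative $L^{s}$ super-solutions of degenerate double-phase parabolic equations. The proof works on a single spatial scale and does not separate the phases. It rests on a minorant with controlled mass and on a logistic differential inequality.
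\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{n}$ be a domain, $T>0$ and $\Omega_{T}:=\Omega\times(0,T)$. This note deals with non-negative, possibly unbounded super-solutions of
\begin{equation}\label{eq}
u_{t}-\dv\mathbb{A}(x,t,\nabla u)=0\quad\text{in }\Omega_{T}.
\end{equation}
Here $\mathbb{A}$ is a Carath\'eodory vector field, not necessarily monotone, such that
\begin{equation}\label{struct}
\mathbb{A}(x,t,\xi)\cdot\xi\ge K_{1}\big(|\xi|^{p}+a(x,t)|\xi|^{q}\big),\qquad
|\mathbb{A}(x,t,\xi)|\le K_{2}\big(|\xi|^{p-1}+a(x,t)|\xi|^{q-1}\big),
\end{equation}
with $2<p<q$ and $K_{1},K_{2}>0$. Write $Q_{r,\eta}(x,t):=B_{r}(x)\times(t,t+\eta)$. The coefficient $a\ge0$ obeys, for some $A>0$ and $\alpha\in(0,1]$, the condition
\begin{itemize}
\item[($A$)] $\osc\limits_{Q_{r,r^{2}}(x,t)}a\le Ar^{\alpha}$ whenever $Q_{8r,(16r)^{2}}(x,t)\subset\Omega_{T}$.
\end{itemize}

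Harnack inequalities for elliptic double-phase problems go back to Baroni, Colombo and Mingione \cite{BCM}. Ok \cite{Ok} showed how an a priori $L^{s}$ bound affects the admissible gap $q-p$, and Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK} obtained the corresponding weak Harnack inequality for unbounded super-solutions.

For degenerate parabolic equations with $p$-growth, the intrinsic Harnack inequality is due to DiBenedetto, Gianazza and Vespri \cite{DGV1}, and the weak Harnack inequality to Kuusi \cite{Kuu}; see also \cite{DGV2}. Surnachev \cite{Sur} treated the parabolic $p(x)$-Laplacian. The result for \eqref{eq} was established by Savchenko, Skrypnik and Yevgenieva \cite{SSY}. Theirs is the only proof we know of, and our purpose is to give a simpler one.

A \emph{weak super-solution} of \eqref{eq} is a function $u\in C_{\rm loc}(0,T;L^{2}_{\rm loc}(\Omega))\cap L^{q}_{\rm loc}(0,T;W^{1,q}_{\rm loc}(\Omega))$ such that
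\begin{equation*}
\iint_{\Omega_{T}}\big\{-u\zeta_{t}+\mathbb{A}(x,t,\nabla u)\cdot\nabla\zeta\big\}\,dx\,dt\ge0
\quad\text{for all }0\le\zeta\in C_{0}^{\infty}(\Omega_{T}).
\end{equation*}
Infima of $u$ are understood in the essential sense. We prove the following statement, which is Theorem~1.1 of \cite{SSY}.

\begin{theorem}\label{main}
Assume \eqref{struct}, $(A)$ and $q<p+\alpha$. Let $u\in L^{s}(\Omega_{T})$ be a non-negative weak super-solution of \eqref{eq}, where
\begin{equation}\label{s}
s\ge s_{0}:=p-2+\frac{(q-p)(n+p)}{\alpha+p-q}.
\end{equation}
There are positive constants $C_{1}$ and $C_{2}<C_{3}$, depending only on $n,p,q,K_{1},K_{2},A$ and $d:=\|u\|_{L^{s}(\Omega_{T})}$, with the following property. Let $(x_{0},t_{0})\in\Omega_{T}$ and $Q_{16\rho,(16\rho)^{2}}(x_{0},t_{0})\subset\Omega_{T}$, and put
\[
\mathcal{I}:=\fint_{B_{\rho}(x_{0})}u(x,t_{0})\,dx,\qquad
a^{+}:=\sup_{Q_{14\rho,(14\rho)^{2}}(x_{0},t_{0})}a,\qquad
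\psi(y):=y^{p-2}+a^{+}y^{q-2}.
\]
Then either
\begin{equation}\label{alt1}
\mathcal{I}\le C_{1}\Big\{\rho+\rho\,\psi^{-1}\Big(\frac{\rho^{2}}{T-t_{0}}\Big)\Big\},
\end{equation}
or
\begin{equation}\label{alt2}
\mathcal{I}\le C_{1}\inf_{B_{4\rho}(x_{0})}u(\cdot,t)\quad\text{for all}\quad t_{0}+C_{2}\theta\le t\le t_{0}+C_{3}\theta,\qquad\theta:=\frac{\rho^{2}}{\psi(\mathcal{I}/\rho)}.
\end{equation}
\end{theorem}

\begin{remark}
The inequality $q<p+\alpha$ is implicit in condition \eqref{s} as it is used in \cite{SSY}. We shall prove \eqref{alt2} as soon as $\mathcal{I}>C_{1}\rho$. Any $C_{3}>C_{2}$ may be prescribed if $C_{1}$ is allowed to depend on it.
\end{remark}

The proof in \cite{SSY} follows Kuusi's division into a ``hot'' and a ``cold'' case. That division is needed because the mass of a super-solution at later times is not bounded in terms of $\mathcal{I}$. The hot case requires an expansion of positivity with power-like dependence on the measure of the positivity set. It is obtained from local clustering and an iteration over scales, with three phase configurations to consider. The cold case requires a Moser iteration. Two observations allow us to omit all of these steps.

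First, after an exponential change of variables, $u$ becomes a super-solution $w$ of an equation with a source term $Lw$. In \cite{DGV1,DGV2,SSY} one has $L=1$ and this term is discarded. We keep it and take $L$ large. The basic energy estimate then shows that a weighted mean $Y$ of $(1-w)_{+}^{2}$ satisfies
\[
Y'\le\gamma-\gamma^{-1}\sqrt{L}\;Y(1-Y).
\]
Thus $Y$ becomes small and stays small, and De Giorgi's lemma gives the expansion of positivity. Only one truncation level enters this inequality, so it does not matter which phase dominates. This is done in Section~\ref{Sec3}.

Second, a given super-solution of \eqref{eq} is also a super-solution of an explicit \emph{monotone} equation. Solving a Cauchy--Dirichlet problem for that equation produces a minorant of $u$ whose mass is bounded from the outset. There is then no hot case, and one application of the Sobolev embedding replaces the Moser iteration. This is done in Section~\ref{Sec4}.

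Several ingredients are borrowed. The exponential change of variables comes from \cite{DGV1}. Deriving a differential inequality from a weighted Poincar\'e inequality is in the spirit of Moser \cite{Mos}, and the factor $\sqrt{L}$ comes from the device of Modica and Mortola \cite{MM}. Comparison with auxiliary problems is a classical route to Harnack estimates when the operator is assumed to be monotone; see \cite{DiB,GLL} and, for nonlocal equations, \cite{Pra}. Our monotone equation is a nonlinear version of the familiar way of regarding a quasilinear equation with quadratic growth as a linear one with measurable coefficients. The test function in Lemma~\ref{int} is of Boccardo--Gallou\"et type \cite{BG}, and the interpolation with the $L^{s}$ norm in that lemma is taken from \cite{SSY}. The passage from higher integrability to a flux bound and then to a measure estimate (Lemma~\ref{mass}) follows the cold case of \cite{Kuu,SSY}.

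Apart from elementary facts about Sobolev functions, we use only two results without proof, Lemmas~\ref{emb} and~\ref{exist}. They are stated in Section~\ref{Sec2}, together with the other tools.

\section{Auxiliary material and integral estimates}\label{Sec2}

The \emph{data} are $n,p,q,K_{1},K_{2},A,d$. Unless stated otherwise, $\gamma$ denotes a positive constant that depends only on the data and may differ at each occurrence. We write $B_{R}:=B_{R}(0)$ and $f_{+}:=\max\{f,0\}$. For a cylinder $P=B_{R}\times(t_{1},t_{2})$ and $r\ge2$ we set
\[
\mathcal{V}^{r}(P):=C([t_{1},t_{2}];L^{2}(B_{R}))\cap L^{r}(t_{1},t_{2};W^{1,r}(B_{R})),
\]
and we define $\mathcal{V}^{r}_{0}(P)$ in the same way with $W_{0}^{1,r}$. Differential equations and inequalities are meant in the sense of distributions.

\subsection{Embedding and existence}

The first lemma is the parabolic Sobolev embedding \cite[Chapter I, Proposition 3.1]{DiB}.

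\begin{lemma}\label{emb}
If $f\in\mathcal{V}^{r}_{0}(P)$ and $m\ge1$, then
\[
\iint_{P}|f|^{r\frac{n+m}{n}}\,dx\,dt\le\gamma(n,r,m)\Big(\sup_{t}\int_{B_{R}}|f|^{m}dx\Big)^{\frac{r}{n}}\iint_{P}|\nabla f|^{r}\,dx\,dt.
\]
\end{lemma}

The second is the basic existence theorem for monotone parabolic equations; see \cite[Chapter 2]{Lio}, or \cite[Theorem 4.2.4]{PR} with zero noise. We use it only qualitatively.

\begin{lemma}\label{exist}
Let $\mathbb{B}:P\times\mathbb{R}^{n}\to\mathbb{R}^{n}$ be a Carath\'eodory field such that, for some $c>0$ and $h\in L^{1}(P)$,
\[
(\mathbb{B}(\xi)-\mathbb{B}(\xi'))\cdot(\xi-\xi')\ge0,\qquad
|\mathbb{B}(\xi)|\le c\,(1+|\xi|^{r-1}),\qquad
\mathbb{B}(\xi)\cdot\xi\ge c^{-1}|\xi|^{r}-h,
\]
where the arguments $(x,t)$ are suppressed. Then for each $v_{0}\in L^{2}(B_{R})$ there is $v\in\mathcal{V}^{r}_{0}(P)$ with $v_{t}=\dv\mathbb{B}(\nabla v)$ and $v(\cdot,t_{1})=v_{0}$.
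\end{lemma}

\subsection{Energy inequality}

All our uses of nonlinear test functions are covered by the following standard fact.

\begin{lemma}\label{test}
Let $f\in\mathcal{V}^{r}(P)$ satisfy $f_{t}\le\dv F+f_{0}$, where $F\in L^{r/(r-1)}(P)$ and $f_{0}\in L^{2}(P)$. Let $h$ be Lipschitz, non-decreasing and zero on $(-\infty,0]$, and put $H(y):=\int_{0}^{y}h$. Let $\phi=\phi(x)\ge0$ be Lipschitz, with $\phi f_{+}\in\mathcal{V}^{r}_{0}(P)$. Then for $t_{1}\le t'<t''\le t_{2}$
\[
\int_{B_{R}}H(f)\phi\,dx\Big|_{t'}^{t''}+\int_{t'}^{t''}\!\!\int_{B_{R}}F\cdot\nabla\big(h(f)\phi\big)\,dx\,dt\le\int_{t'}^{t''}\!\!\int_{B_{R}}f_{0}\,h(f)\phi\,dx\,dt.
\]
\end{lemma}

\begin{proof}
The Steklov averages $[\,\cdot\,]_{\ell}$ in time satisfy $\partial_{t}[f]_{\ell}\le\dv[F]_{\ell}+[f_{0}]_{\ell}$, with $\partial_{t}[f]_{\ell}\in L^{2}$. The function $h([f]_{\ell})\phi$ lies between $0$ and a multiple of $[\phi f_{+}]_{\ell}$. It therefore vanishes on the lateral boundary and can be used as a test function, which gives the assertion for the averages. As $\ell\to0$, the averages of $f,F,f_{0}$ converge strongly in their respective spaces, and $\nabla(h([f]_{\ell})\phi)$ converges weakly in $L^{r}$. The endpoint times are included by continuity.
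\end{proof}

We refer to an application of this lemma as \emph{testing with} $h(f)\phi$.

\subsection{Poincar\'e type lemma}

Fix the cut-off function and the probability measure
\begin{equation}\label{zeta}
\zeta(x):=\min\{1,(6-|x|)_{+}\},\qquad d\omega:=\frac{\zeta^{q}\,dx}{\int_{B_{6}}\zeta^{q}\,dx}.
\end{equation}

\begin{lemma}\label{poin}
Let $z\in W^{1,2}(B_{6})$, $0\le z\le1$ and $Y:=\int z^{2}\,d\omega$. Then for every $L\ge1$
\[
\sqrt{L}\;Y(1-Y)\le\gamma(n)\int\big\{|\nabla z|^{2}+Lz(1-z)\big\}\,d\omega.
\]
\end{lemma}

\begin{proof}
Put $W:=z(1-z)$ and $Z:=3z^{2}-2z^{3}$. Then $|Z-z^{2}|\le2W$ and $|\nabla Z|=6W|\nabla z|$. For $x,y\in B_{6}$,
\begin{align*}
z^{2}(x)\big(1-z^{2}(y)\big)&\le z^{2}(x)\big(1-z^{2}(x)\big)+|z^{2}(x)-z^{2}(y)|\\
&\le4W(x)+2W(y)+|Z(x)-Z(y)|.
\end{align*}
For $0<\lambda<1$ the set $E_{\lambda}:=\{\zeta^{q}>\lambda\}$ is a ball of radius at most $6$. By the usual Poincar\'e inequality,
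\[
\int_{E_{\lambda}}\int_{E_{\lambda}}|Z(x)-Z(y)|\,dx\,dy\le\gamma\int_{E_{\lambda}}|\nabla Z|\,dx.
\]
Integration in $\lambda$ produces the weight $\min\{\zeta^{q}(x),\zeta^{q}(y)\}\ge\zeta^{q}(x)\zeta^{q}(y)$ on the left and the weight $\zeta^{q}$ on the right. Integrating the first display against $d\omega(x)\,d\omega(y)$, we therefore get
\[
Y(1-Y)\le\gamma\int\big(W+W|\nabla z|\big)\,d\omega.
\]
Finally, $\sqrt{L}\,W\le LW$ and $2\sqrt{L}\,W|\nabla z|\le|\nabla z|^{2}+LW$.
\end{proof}

\subsection{De Giorgi type lemma}

The next lemma is classical (cf.\ \cite[Chapter 3]{DGV2}). We include its proof.

\begin{lemma}\label{DG}
Let $P=B_{5}\times(0,1)$, $0\le w\in\mathcal{V}^{q}(P)$, $\mathbb{F}\in L^{q/(q-1)}(P)$ and $K\ge1$. Suppose that
\[
w_{\tau}\ge\dv\mathbb{F},\qquad\mathbb{F}\cdot\nabla w-|\mathbb{F}|\ge K^{-1}|\nabla w|^{2}-K\quad\text{in }P.
\]
There is $\nu_{0}=\nu_{0}(n,K)>0$ such that $|P\cap\{w<\frac12\}|\le\nu_{0}$ implies $w(\cdot,1)\ge\frac14$ a.e.\ in $B_{4}$.
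\end{lemma}

\begin{proof}
Here $\gamma=\gamma(n,K)$. Let $\eta:=\frac12\min\{\tau,5-|x|\}$, and for $j\ge0$ put
\[
f_{j}:=\eta-\tfrac14(1-2^{-j})-w,\qquad z_{j}:=(f_{j})_{+},\qquad M_{j}:=|P\cap\{z_{j}>0\}|.
\]
Since $0\le z_{j}\le\eta$, the function $z_{j}$ vanishes on the parabolic boundary of $P$. On $\{z_{j}>0\}$ we have
\[
-\mathbb{F}\cdot\nabla z_{j}\ge\mathbb{F}\cdot\nabla w-|\mathbb{F}|\ge\gamma^{-1}|\nabla z_{j}|^{2}-\gamma.
\]
Testing $\partial_{\tau}f_{j}\le\dv(-\mathbb{F})+\eta_{\tau}$ with $z_{j}$ thus gives
\[
\sup_{\tau}\int_{B_{5}}z_{j}^{2}\,dx+\iint_{P}|\nabla z_{j}|^{2}\,dx\,d\tau\le\gamma M_{j}.
\]
Now $z_{j}\ge2^{-j-3}$ on $\{z_{j+1}>0\}$, so Lemma~\ref{emb} with $r=m=2$ yields $M_{j+1}\le\gamma\,64^{j}M_{j}^{1+2/n}$. Choose $\nu_{0}$ with $\gamma\nu_{0}^{2/n}\le8^{-n}$. Since $M_{0}\le\nu_{0}$, induction gives $M_{j}\le8^{-nj}\nu_{0}\to0$. Hence $w\ge\eta-\frac14$ a.e.\ in $P$. By continuity in $L^{2}$, this also holds at $\tau=1$.
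\end{proof}

\section{Expansion of positivity}\label{Sec3}

We work in the normalized setting to which Theorem~\ref{main} will be reduced in Subsection~\ref{scal}. Let $T_{*}>1$, and let $0\le U\in\mathcal{V}^{q}(B_{6}\times(0,T_{*}))$ and a measurable field $F$ satisfy
\begin{equation}\label{norm}
\begin{gathered}
U_{t}\ge\dv F,\\
F\cdot\nabla U\ge K_{1}\big(\mu|\nabla U|^{p}+b|\nabla U|^{q}\big),\qquad
|F|\le K_{2}\big(\mu|\nabla U|^{p-1}+b|\nabla U|^{q-1}\big).
\end{gathered}
\end{equation}
The function $b(x,t)$ and the constants $\mu,b^{-},b^{+}$ are subject to
\begin{equation}\label{mub}
\mu>0,\qquad0\le b^{-}\le b(x,t)\le b^{+},\qquad\mu+b^{+}=1.
\end{equation}

\begin{theorem}\label{exp}
Assume \eqref{norm} and \eqref{mub}. Suppose that for some $\sigma,\delta\in(0,1)$ and $t_{1}\in(0,1)$
\begin{equation}\label{hyp}
\mu+b^{-}\ge\sigma,\qquad|B_{2}\cap\{U(\cdot,t_{1})>\delta\}|\ge\delta.
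\end{equation}
Then there are $L,C_{2}\ge1$, depending only on the data, $\sigma$ and $\delta$, such that
\[
U(\cdot,t)\ge\frac{\delta}{4}\,e^{-Lt}\quad\text{a.e.\ in }B_{4},\quad\text{whenever }C_{2}\le t\le T_{*}.
\]
\end{theorem}

\begin{proof}
The number $L\ge1$ will be fixed in Step 3. The constants $K$ and $\gamma_{1}$ below depend on the data and $\sigma$, but not on $L$.

\emph{Step 1. Change of variables.} Put $\Psi(k):=\mu k^{p-2}+b^{+}k^{q-2}$ and
\[
k(\tau):=\delta e^{-L\tau},\qquad
t(\tau):=t_{1}+\int_{0}^{\tau}\frac{d\tau'}{\Psi(k(\tau'))},\qquad
w(x,\tau):=\frac{U(x,t(\tau))}{k(\tau)}.
\]
Since $k^{q-2}\le\Psi(k)\le1$ for $k\le1$, we have
\begin{equation}\label{time}
t(\tau)\ge\tau,\qquad t(2)\le C_{2}:=1+2\big(e^{2L}/\delta\big)^{q-2}.
\end{equation}
Define $\tau_{*}$ by $t(\tau_{*})=T_{*}$, and let $\mathbb{F}(x,\tau):=F(x,t(\tau))/(k\Psi(k))$ with $k=k(\tau)$. In $B_{6}\times(0,\tau_{*})$,
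\begin{equation}\label{weq}
w_{\tau}\ge\dv\mathbb{F}+Lw,
\end{equation}
\[
\mathbb{F}\cdot\nabla w\ge K_{1}\sum_{j\in\{p,q\}}\mu_{j}|\nabla w|^{j},\qquad
|\mathbb{F}|\le K_{2}\sum_{j\in\{p,q\}}\mu_{j}|\nabla w|^{j-1},
\]
where $\mu_{p}:=\mu k^{p-2}/\Psi(k)$ and $\mu_{q}:=bk^{q-2}/\Psi(k)$. These weights satisfy
\[
1\ge\mu_{p}+\mu_{q}=1-(b^{+}-b)\frac{k^{q-2}}{\Psi(k)}\ge1-(b^{+}-b^{-})=\mu+b^{-}\ge\sigma.
\]
For $y\in[0,1]$ and $j\in\{p,q\}$, Young's inequality gives $qK_{2}y^{q-1}|\xi|^{j-1}\le\frac12K_{1}y^{q}|\xi|^{j}+\gamma$. Also $|\xi|^{j}\ge|\xi|^{2}-1$. Summing with the weights $\mu_{j}$, we find $K\ge1$ such that
\begin{equation}\label{coer}
y^{q}\,\mathbb{F}\cdot\nabla w-qy^{q-1}|\mathbb{F}|\ge K^{-1}y^{q}|\nabla w|^{2}-K\qquad\text{for all }y\in[0,1].
\end{equation}
From here on, the equation enters only through \eqref{weq} and \eqref{coer}.

\emph{Step 2. The logistic inequality.} With $\zeta$ and $\omega$ from \eqref{zeta}, set
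\[
z:=(1-w)_{+}\in[0,1],\qquad Y(\tau):=\int z^{2}(\cdot,\tau)\,d\omega.
\]
The function $Y$ is continuous. Test $(1-w)_{\tau}\le\dv(-\mathbb{F})-Lw$ with $z\zeta^{q}$. We have $wz=z(1-z)$, and \eqref{coer} with $y=\zeta(x)$ gives $-\mathbb{F}\cdot\nabla(z\zeta^{q})\ge K^{-1}\zeta^{q}|\nabla z|^{2}-K$. Hence, for $0\le\tau'<\tau''\le\tau_{*}$,
\[
\frac12\int_{B_{6}}z^{2}\zeta^{q}\,dx\Big|_{\tau'}^{\tau''}
+\int_{\tau'}^{\tau''}\!\!\int_{B_{6}}\big\{K^{-1}|\nabla z|^{2}+Lz(1-z)\big\}\zeta^{q}\,dx\,d\tau\le K|B_{6}|(\tau''-\tau').
\]
By Lemma~\ref{poin},
\begin{equation}\label{logistic}
Y(\tau'')-Y(\tau')\le\int_{\tau'}^{\tau''}\Big\{\gamma_{1}-\gamma_{1}^{-1}\sqrt{L}\;Y(1-Y)\Big\}\,d\tau.
\end{equation}

\emph{Step 3. Choice of $L$.} Take $\nu_{0}=\nu_{0}(n,K)$ from Lemma~\ref{DG} and put $\nu:=\min\{\delta,\nu_{0}\}/(4|B_{6}|)$. By \eqref{hyp}, $z(\cdot,0)$ vanishes on a subset of $B_{2}$ of measure at least $\delta$. Hence $\nu\le\frac14$ and $Y(0)\le1-2\nu$. Fix $L$ so that
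\[
\gamma_{1}^{-1}\sqrt{L}\;\nu(1-\nu)\ge\gamma_{1}+1.
\]
This also fixes $C_{2}$. We may assume $T_{*}\ge C_{2}$, and then $\tau_{*}\ge2$.

By \eqref{logistic}, $Y$ decreases at rate at least $1$ on every interval on which $\nu\le Y\le1-\nu$. Being continuous, it cannot cross either of the levels $\nu$ and $1-2\nu$ upwards. In particular $Y\le1-2\nu$ throughout. If $Y>\nu$ on all of $[0,1]$, then $Y(1)\le Y(0)-1<0$, which is impossible. Therefore $Y\le\nu$ on $[1,\tau_{*}]$, and
\[
|B_{5}\cap\{w(\cdot,\tau)<\tfrac12\}|\le4|B_{6}|\,Y(\tau)\le\nu_{0}\qquad\text{for }1\le\tau\le\tau_{*}.
\]

Now let $C_{2}\le t\le T_{*}$. By \eqref{time}, $t=t(\tau)$ for some $\tau\in[2,\tau_{*}]$ with $\tau\le t$. In view of \eqref{weq}, $Lw\ge0$ and \eqref{coer} with $y=1$, Lemma~\ref{DG} applies in $B_{5}\times(\tau-1,\tau)$. It gives $U(\cdot,t)\ge\frac14k(\tau)\ge\frac{\delta}{4}e^{-Lt}$ a.e.\ in $B_{4}$.
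\end{proof}

\section{Weak Harnack inequality, proof of Theorem \ref{main}}\label{Sec4}

It remains to rescale $u$ and to verify the two conditions in \eqref{hyp}.

\subsection{Scaling}\label{scal}

We shall choose $C_{1}\ge1$, so we may assume that $\Lambda:=\mathcal{I}/\rho>1$. Let $a^{-}$ be the infimum of $a$ over $Q:=Q_{14\rho,(14\rho)^{2}}(x_{0},t_{0})$. Evaluating $u$, $a$ and $\mathbb{A}(\cdot,\cdot,\nabla u)$ at $(x_{0}+\rho x,t_{0}+\theta t)$, define
\[
U:=\frac{u}{\mathcal{I}},\qquad F:=\frac{\mathbb{A}(\cdot,\cdot,\nabla u)}{\Lambda\psi(\Lambda)},\qquad
\mu:=\frac{\Lambda^{p-2}}{\psi(\Lambda)},\qquad b:=\mu\Lambda^{q-p}a,\qquad b^{\pm}:=\mu\Lambda^{q-p}a^{\pm}.
\]
With $T_{*}:=\psi(\Lambda)\ge\Lambda^{p-2}$, the cylinder $B_{6}\times(0,T_{*})$ corresponds to $Q_{6\rho,\rho^{2}}(x_{0},t_{0})$. Conditions \eqref{norm} and \eqref{mub} hold, and $\int_{B_{1}}U(x,0)\,dx=|B_{1}|$. Put $D:=B_{2}\times(0,1)$ and
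\begin{equation}\label{kappa}
\kappa:=\frac{\alpha+p-q}{n+p},\qquad\text{so that}\qquad0<\kappa<\frac{1}{n+p},\qquad\kappa s_{0}=q-p+\kappa(p-2)\le q.
\end{equation}
Condition $(A)$ and the $L^{s}$ bound are used only through the following lemma.

\begin{lemma}\label{osc}
Let $S:=\iint_{D\cap\{U>1/\Lambda\}}U^{s_{0}}\,dx\,dt$. Then $(b^{+}-b^{-})\,S^{\kappa}\le\gamma\mu^{1-\kappa}$.
\end{lemma}

\begin{proof}
Condition $(A)$ applies to every $Q_{r,r^{2}}(x,t)$ with $r=\rho/8$ and $(x,t)\in\overline{Q}$. Any two points of $Q$ are joined by a chain of boundedly many overlapping cylinders of this kind. Hence $a^{+}-a^{-}\le\gamma\rho^{\alpha}$, that is,
\[
b^{+}-b^{-}\le\gamma\mu\,\rho^{\alpha}\Lambda^{q-p}.
\]
Let $J$ be the integral of $u^{s_{0}}$ over $Q_{2\rho,\theta}(x_{0},t_{0})\cap\{u>\rho\}$. Where $u\ge d$, we have $u^{s_{0}}\le d^{s_{0}-s}u^{s}$. The rest of the domain of integration is empty unless $\rho<d$, and then its measure is at most $|B_{2}|d^{n+2}$, because $\theta\le\rho^{2}$. Thus $J\le d^{s_{0}}(1+|B_{2}|d^{n+2})$, and $J^{\kappa}\le\gamma$ by \eqref{kappa}. Since $\theta=\mu\rho^{p}\mathcal{I}^{2-p}$,
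\[
S^{\kappa}=\Big(\frac{J}{\mu\,\rho^{n+p}\,\mathcal{I}^{s_{0}-p+2}}\Big)^{\kappa}
\le\frac{\gamma}{\mu^{\kappa}\rho^{\alpha+p-q}\,\mathcal{I}^{q-p}}=\frac{\gamma}{\mu^{\kappa}\rho^{\alpha}\Lambda^{q-p}}.
\]
Multiplying the two estimates proves the lemma.
\end{proof}

\subsection{Construction of a minorant}

Let $r:=q$ if $b^{+}>0$, and $r:=p$ if $b^{+}=0$. For $(x,t)\in D$ and $y\ge0$ put
\[
g(y)=g(x,t,y):=\mu y^{p-1}+b\,y^{q-1}+b^{+}\big(y-|\nabla U|\big)_{+}^{q-1}.
\]
The last term serves only to make the auxiliary problem coercive in $W^{1,r}_{0}$. The function $g$ is increasing in $y$, and
\begin{equation}\label{g}
\mu y^{p-1}+b^{-}y^{q-1}\le g(y)\le2\big(\mu y^{p-1}+b^{+}y^{q-1}\big).
\end{equation}

\begin{lemma}\label{minor}
There are $v\in\mathcal{V}^{r}_{0}(D)$ and a vector field $E$ such that
\begin{equation}\label{v}
v_{t}=\dv E,\qquad v(\cdot,0)=U(\cdot,0)\chi_{B_{1}},\qquad0\le v\le U,
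\end{equation}
\begin{equation}\label{E}
E\cdot\nabla v\ge\tfrac12K_{1}\,g(|\nabla v|)|\nabla v|,\qquad|E|\le\gamma\,g(|\nabla v|).
\end{equation}
\end{lemma}

\begin{proof}
The field $G(\xi):=\frac12K_{1}\,g(|\xi|)\,\xi/|\xi|$, with $G(0):=0$, is monotone because it is the gradient of a convex function. Let $\mathbf{e}:=F-G(\nabla U)$. By \eqref{norm},
\begin{equation}\label{e}
\mathbf{e}\cdot\nabla U\ge\tfrac12K_{1}\,g(|\nabla U|)|\nabla U|,\qquad|\mathbf{e}|\le\gamma\,g(|\nabla U|).
\end{equation}
Define the Carath\'eodory field
\[
\mathbb{B}(\xi):=G(\xi)+\mathbf{e}\,\min\Big\{1,\frac{(\mathbf{e}\cdot\xi)_{+}}{\mathbf{e}\cdot\nabla U}\Big\}^{q-1}.
\]
At points where $\nabla U=0$ we have $\mathbf{e}=0$, and the second term is taken to be zero. By construction, $\mathbb{B}(\nabla U)=F$.

The second term is $\mathbf{e}$ times a non-decreasing function of $\mathbf{e}\cdot\xi$ that vanishes at $0$. So it is monotone, and its scalar product with $\xi$ is non-negative. By \eqref{e}, its modulus is at most
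\[
\gamma\,g(|\nabla U|)\min\big\{1,|\xi|/|\nabla U|\big\}^{q-1}\le\gamma\,g(|\xi|),
\]
since $g$ is increasing and $g(y)/y^{q-1}$ is non-increasing for $y\le|\nabla U|$. Thus $\mathbb{B}$ is monotone, and
\begin{equation}\label{B}
\mathbb{B}(\xi)\cdot\xi\ge\tfrac12K_{1}\,g(|\xi|)|\xi|,\qquad|\mathbb{B}(\xi)|\le\gamma\,g(|\xi|).
\end{equation}
Moreover $g(y)y\ge\mu y^{p}+b^{+}(2^{1-q}y^{q}-|\nabla U|^{q})$, and $|\nabla U|^{q}\in L^{1}(D)$. Together with \eqref{g}, this shows that Lemma~\ref{exist} applies. Let $v$ be a solution with initial value $U(\cdot,0)\chi_{B_{1}}$, and put $E:=\mathbb{B}(\nabla v)$. Then \eqref{E} follows from \eqref{B}.

Testing $(-v)_{t}=\dv(-E)$ with $(-v)_{+}$ shows that $v\ge0$. Next,
\[
(v-U)_{t}\le\dv\big(\mathbb{B}(\nabla v)-\mathbb{B}(\nabla U)\big).
\]
The function $(v-U)_{+}$ vanishes at $t=0$, and it belongs to $\mathcal{V}^{r}_{0}(D)$ because it lies between $0$ and $v$. Testing with it and using the monotonicity of $\mathbb{B}$, we get $v\le U$.
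\end{proof}

\subsection{Integral estimates for the minorant}

Set
\[
V:=1+v,\qquad\varepsilon:=\frac{1}{3nq},\qquad\Theta(y):=\big(\mu y^{p-1}+b^{+}y^{q-1}\big)\,y^{2q\varepsilon}.
\]
Note that $2q\varepsilon\le\frac1n-\varepsilon$, and that $y^{p-1}\le\Theta(y)\le y^{q}$ for $y\ge1$ by \eqref{mub}.

\begin{lemma}\label{int}
We have
\[
\iint_{D}g(|\nabla v|)|\nabla v|\,V^{-1-\varepsilon}\,dx\,dt\le\gamma,\qquad\iint_{D}\Theta(V)\,dx\,dt\le\gamma.
\]
\end{lemma}

\begin{proof}
Test \eqref{v} with $h(v)$, where $h(y):=1-(1+y_{+})^{-\varepsilon}$. The primitive of $h$ satisfies $h(1)(y-1)\le H(y)\le y$ for $y\ge0$. Since $\int v(x,0)\,dx=|B_{1}|$, we obtain from \eqref{E}
\begin{equation}\label{entropy}
\sup_{0<t<1}\int_{B_{2}}V\,dx+\iint_{D}g(|\nabla v|)|\nabla v|\,V^{-1-\varepsilon}\,dx\,dt\le\gamma.
\end{equation}
This contains the first assertion.

Let $j=p$, or let $j=q$ and $b^{-}>0$. Put $m:=j/(j-1-\varepsilon)$ and $f:=V^{1/m}-1\in\mathcal{V}^{j}_{0}(D)$. Then $f^{m}\le V$ and $|\nabla f|^{j}\le|\nabla v|^{j}V^{-1-\varepsilon}$. Lemma~\ref{emb}, \eqref{g} and \eqref{entropy} give
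\begin{equation}\label{high}
\mu\iint_{D}V^{p-1-\varepsilon+\frac pn}\,dx\,dt+b^{-}\iint_{D}V^{q-1-\varepsilon+\frac qn}\,dx\,dt\le\gamma.
\end{equation}
It remains to bound $(b^{+}-b^{-})\iint_{D}V^{q-1+2q\varepsilon}\,dx\,dt$. The set $\{v\le1\}$ contributes at most $\gamma$. On $\{v>1\}$ we have $V\le2U$ and $U>1/\Lambda$. By \eqref{kappa},
\[
\kappa s_{0}+(1-\kappa)\Big(p-1-\varepsilon+\frac pn\Big)=q-2+(1-\kappa)\Big(\frac{n+p}{n}-\varepsilon\Big)\ge q-1+\frac{p-1}{n}-\varepsilon\ge q-1+2q\varepsilon.
\]
H\"older's inequality, \eqref{high} and Lemma~\ref{osc} therefore yield
\[
(b^{+}-b^{-})\iint_{D\cap\{v>1\}}V^{q-1+2q\varepsilon}\,dx\,dt\le(b^{+}-b^{-})\big(2^{s_{0}}S\big)^{\kappa}\Big(\frac{\gamma}{\mu}\Big)^{1-\kappa}\le\gamma.\qedhere
\]
\end{proof}

These bounds prevent the mass of $v$ from leaving $B_{2}$ at once, and also from concentrating on a small set.

\begin{lemma}\label{mass}
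There is $\delta\in(0,1)$, depending only on the data, such that $|D\cap\{U>\delta\}|\ge\delta$.
\end{lemma}

\begin{proof}
Since $g$ is increasing, $g(y)\le g(y)y/\lambda+g(\lambda)$ for all $y\ge0$ and $\lambda>0$. For $N\ge1$ take $\lambda=V_{N}^{1+2\varepsilon}$, where $V_{N}:=\max\{V,N\}$. Then $\lambda\ge N^{\varepsilon}V^{1+\varepsilon}$, and $g(\lambda)\le2N^{-\varepsilon}\Theta(V_{N})$ by \eqref{g}. Hence
\[
g(|\nabla v|)\le N^{-\varepsilon}\Big\{g(|\nabla v|)|\nabla v|\,V^{-1-\varepsilon}+2\Theta(V)\Big\}+2N^{q}.
\]
Multiply the equation in \eqref{v} by $\min\{1,2-|x|\}$ and integrate. By \eqref{E} and Lemma~\ref{int}, for $0<t<1$,
\[
\int_{B_{2}}v(x,t)\,dx\ge|B_{1}|-\int_{0}^{t}\!\!\int_{B_{2}}|E|\,dx\,dt'\ge|B_{1}|-\gamma N^{-\varepsilon}-\gamma N^{q}t.
\]
Choose first $N$ large and then $\bar t\in(0,1)$ small, both depending only on the data, so that the right-hand side is at least $\frac12|B_{1}|$ for $t\le\bar t$. Lemma~\ref{int} also gives $\iint_{D}v^{p-1}\,dx\,dt\le\gamma$. So for every $\delta>0$, by H\"older's inequality,
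\[
\tfrac12|B_{1}|\,\bar t\le\iint_{D}v\,dx\,dt\le\delta|B_{2}|+\gamma\,|D\cap\{v>\delta\}|^{\frac{p-2}{p-1}}.
\]
If $\delta$ is small in terms of the data, this forces $|D\cap\{v>\delta\}|\ge\delta$. The lemma follows because $v\le U$.
\end{proof}

\subsection{Completion of the proof}

Let $\delta$ be as in Lemma~\ref{mass}. By Fubini's theorem, the second condition in \eqref{hyp} holds for some $t_{1}\in(0,1)$.

Suppose that $\Lambda\ge1/\delta$. Then Lemma~\ref{mass} also gives $S\ge\delta^{s_{0}+1}$, so $S^{\kappa}\ge\delta^{q+1}$ by \eqref{kappa}. By Lemma~\ref{osc}, $b^{+}-b^{-}\le\gamma\mu^{1-\kappa}\le\gamma\mu^{1/2}$. Consequently
\[
1=(\mu+b^{-})+(b^{+}-b^{-})\le\gamma\,(\mu+b^{-})^{1/2}.
\]
This is the first condition in \eqref{hyp}, with $\sigma$ depending only on the data.

Let $L$ and $C_{2}$ be the constants of Theorem~\ref{exp} for these $\sigma$ and $\delta$. Take any $C_{3}>C_{2}$, for instance $C_{3}=2C_{2}$, and set
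\[
C_{1}:=\max\Big\{C_{3}^{\frac{1}{p-2}},\ \frac{4}{\delta}\,e^{LC_{3}}\Big\}.
\]
If \eqref{alt1} fails, then $\Lambda>C_{1}$. Hence $\Lambda\ge1/\delta$ and $T_{*}\ge\Lambda^{p-2}\ge C_{3}$. Theorem~\ref{exp} gives $U(\cdot,t)\ge1/C_{1}$ a.e.\ in $B_{4}$ for every $t\in[C_{2},C_{3}]$. In the original variables this is \eqref{alt2}, and Theorem~\ref{main} is proved.\qed

\end{document}
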